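\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bLip}{\mathbf{Lip}\,}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Sobolev mappings into RCD spaces and the heat kernel embedding: a direct proof}
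\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Honda and Sire characterized Sobolev maps $f$ into a non-collapsed compact RCD space $Y$ by the heat kernel embedding of $Y$. They also constructed the pull-back $f^*g_Y$ and identified its best bound with the squared minimal weak upper gradient and the squared local slope. Their theorem assumes that the image of $f$ is smooth in a weak sense. We give a short proof of it, based on the finite propagation speed of the wave equation and on the near-equality case of the Poincar\'e inequalities for the heat kernel. If the embedding is normalized by the on-diagonal heat kernel, the proof works for every compact $\RCD(K,N)$ target and needs no assumption on the image. We also give a short, independent proof of their bi-Lipschitz characterization of weakly smooth spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
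\subsection{Energy via heat kernel embedding}
Let $(Y,\dist,\meas)$ be a compact $\RCD(K,N)$ space with $N<\infty$. Denote its heat kernel by $p_t(y,z)$, and let $\{\varphi_i\}_{i\ge0}$ be an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. The map
\[
\Phi_t:Y\to L^2(Y,\meas),\qquad \Phi_t(y):=p_t(y,\cdot)=\sum_ie^{-\lambda_it}\varphi_i(y)\varphi_i,
\]
was studied by B\'erard-Besson-Gallot \cite{BBG} on closed manifolds, and by Ambrosio-Honda-Portegies-Tewodrose \cite{AHPT} on $\RCD$ spaces. We put
\[
g_t:=\Phi_t^*g_{L^2},\qquad v_t(y):=\meas(B_{\sqrt t}(y)),\qquad \rho_t(y):=p_{2t}(y,y)=\|\Phi_t(y)\|_{L^2}^2.
\]
When $Y$ is \emph{non-collapsed}, that is, $\meas=\Haus^N$, we also put
\[
\sigma_t:=4t(8\pi t)^{N/2},\qquad \tilde\Phi_t:=\sigma_t^{1/2}\Phi_t .
\]

Honda-Sire \cite{HS} used $\Phi_t$ in place of Nash's embedding to define the energy of a map. Let $U$ be an open subset of a finite dimensional $\RCD$ space $(X,\dist_X,\meas_X)$, and let $f:U\to Y$ be a Borel map.
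\begin{itemize}
\item $f$ is a \emph{Sobolev map} if there is $G\in L^2(U)$ such that every Lipschitz function $\psi$ on $Y$ satisfies $\psi\circ f\in H^{1,2}(U)$ and $|\nabla(\psi\circ f)|\le \bLip\psi\cdot G$ a.e. Here $\bLip\psi$ is the Lipschitz constant. The least such $G$ is denoted by $G_f$.
\item $f$ is a \emph{$0$-Sobolev map} if $\varphi_i\circ f\in H^{1,2}(U)$ for all $i\ge0$ and the tensors
\[
T_t:=(\Phi_t\circ f)^*g_{L^2}=\sum_ie^{-2\lambda_it}\di(\varphi_i\circ f)\otimes\di(\varphi_i\circ f)
\]
satisfy $\limsup_{t\to0^+}\int_Ut\,v_t(f)\tr T_t\di\meas_X<\infty$.
\item $f$ is \emph{Lipschitz-Lusin} if $U$ is covered, up to a null set, by countably many Borel sets on each of which $f$ is Lipschitz.
\end{itemize}
Each of the first two conditions puts the constant $\varphi_0\circ f$ in $L^2(U)$. So we assume $\meas_X(U)<\infty$ throughout, without loss of generality.

Our purpose is to give a simple proof of the following theorem, which is \cite[Th.1.2]{HS} when $U=X$. We write $\Lip$ for the local slope, and $|\cdot|_B$ for the best bound of a tensor as a bilinear form.

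\begin{theorem}[Honda-Sire]\label{thm:HS}
Let $Y$ be non-collapsed, and suppose that one of the following holds:
\begin{equation}\label{eq:A}
\|g_Y-\sigma_tg_t\|_{L^\infty}\to0\quad(t\to0^+),
\end{equation}
\begin{equation}\label{eq:B}
f_\sharp(\meas_X|_U)\ll\Haus^N.
\end{equation}
Then $f$ is $0$-Sobolev if and only if it is Sobolev. In that case $(\tilde\Phi_t\circ f)^*g_{L^2}$ converges in $L^1$, as $t\to0^+$, to a tensor $f^*g_Y$ with $|f^*g_Y|_B=G_f^2$ a.e. Moreover $f$ is Lipschitz-Lusin, and $G_f=\Lip(f|_D)$ a.e. on every Borel set $D\subset U$ on which $f$ is Lipschitz.
\end{theorem}

The proof becomes simpler if $\sigma_t$ is replaced by $4t/\rho_t$, and the hypotheses then become unnecessary. For a Sobolev map $f$ and a bounded vector field $V$ on $U$, put
\begin{equation}\label{eq:dirslope}
|V|_f:=\esssup\{V(\zeta\circ f)\,;\ \zeta:Y\to\R,\ \bLip\zeta\le1\},
\end{equation}
where $V(u):=\di u(V)$.

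\begin{theorem}[General target]\label{thm:general}
Let $Y$ be any compact $\RCD(K,N)$ space and let $f:U\to Y$ be a Borel map.
\begin{enumerate}
\item $f$ is $0$-Sobolev if and only if it is Sobolev.
\item If $f$ is Sobolev, then $S_t:=4t\rho_t(f)^{-1}T_t$ converges in $L^1$, as $t\to0^+$, to a symmetric tensor $f^*g_Y$. It satisfies $f^*g_Y(V,V)=|V|_f^2$ for all bounded $V$, and $|f^*g_Y|_B=G_f^2$.
\item If $f$ is Sobolev, then it is Lipschitz-Lusin, and $G_f=\Lip(f|_D)$ a.e. on every Borel set $D\subset U$ on which $f$ is Lipschitz.
\end{enumerate}
\end{theorem}

Part (1) answers question (Q4) of \cite{HS} with no restriction on the target or on the image. To our knowledge, (1) and the convergence in (2) are new in this generality. Assumptions \eqref{eq:A} and \eqref{eq:B} are used only to compare the scalar factors $\sigma_t$ and $4t/\rho_t$. They cannot simply be deleted from Theorem \ref{thm:HS} (Remark \ref{rem:example}).

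\subsection{Weakly smooth spaces}
The original proof of Theorem \ref{thm:HS} goes through the local bi-Lipschitz theory behind the next result, \cite[Th.1.1]{HS}. Ours does not, but this result also has a short proof, which we include. Let $\tilde\Phi^l_t:=(\sigma_t^{1/2}e^{-\lambda_it}\varphi_i)_{i=1}^l:Y\to\R^l$, and let $\omega_N$ be the volume of the unit ball of $\R^N$.

\begin{theorem}[Honda-Sire]\label{thm:smooth}
For a non-collapsed compact $\RCD(K,N)$ space $Y$, the following are equivalent.
\begin{enumerate}
\item $\|g_Y-\sigma_tg_t\|_{L^\infty}\to0$ as $t\to0^+$.
\item $\|g_Y-\omega_N^{-1}t^{-N/2}v_t\,\sigma_tg_t\|_{L^\infty}\to0$ as $t\to0^+$.
\item Given $\epsilon\in(0,1)$, for all small $t$ the map $\tilde\Phi_t$ is a bi-Lipschitz embedding and is locally $(1\pm\epsilon)$-bi-Lipschitz.
\item Given $\epsilon\in(0,1)$, for all small $t$ and all $l\ge l_0(\epsilon,t)$ the map $\tilde\Phi_t^l$ is a bi-Lipschitz embedding and is locally $(1\pm\epsilon)$-bi-Lipschitz.
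\end{enumerate}
\end{theorem}

We do not revisit the applications in \cite{HS} to the Korevaar-Schoen energy and to Takahashi's theorem.

\subsection{Outline of proofs}
To show that a $0$-Sobolev map is Sobolev, we smooth a Lipschitz function $\zeta$ on $Y$ by a function of the Laplacian whose kernel is supported at scale $\sqrt t$. At that scale $\zeta$ oscillates by $O(\sqrt t)$. The Cauchy-Schwarz inequality then gives a gradient bound which does not depend on $\zeta$. This use of the wave equation goes back to Cheeger-Gromov-Taylor \cite{CGT}.

For the convergence, let $q$ be the derivative of $x\mapsto p_t(f(x),\cdot)$ in a direction $V$, so that $T_t(V,V)=\int q^2$. The reverse Poincar\'e inequality bounds the Fisher information $\int q^2/p_t$ by about $|V|_f^2/(2t)$. A function $\zeta$ which almost realizes \eqref{eq:dirslope} shows that this bound is almost attained. It also forces near-equality in the Poincar\'e inequality for the measure $p_t\meas$. One test function in the resulting approximate Euler-Lagrange equation then computes $\int q^2$ (Lemma \ref{lem:key}).

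For Theorem \ref{thm:smooth}, we test the Laplacian of $|F-F(y)|^2$, where $F=\tilde\Phi_t^l$, against $(r-\dist(y,\cdot))_+$. This is the computation behind the monotonicity formula for submanifolds \cite{Simon}. Combined with the Bishop-Gromov inequality, it gives both the bi-Lipschitz bound and the volume density.

Several ingredients have precedents. Luise-Savar\'e \cite{LS} used the reverse Poincar\'e inequality to control the Hellinger distance along the heat flow, and the Fisher metric of a smooth heat kernel is studied by Chow-Koirala \cite{CK}. Approximate integration by parts for almost extremal functions is the method of Courtade-Fathi \cite{CF}. The quantity $|V|_f$ and its locality come from Gigli-Pasqualetto-Soultanis \cite{GPS}. That $|V|_f^2$ is quadratic is closely related to the universal infinitesimal Hilbertianity of $\RCD$ spaces, which N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS} proved by splitting tangent cones. Statements like Theorem \ref{thm:general} (3) are known (compare \cite{Cheeger,Ohta,GT}), and we claim no novelty for it. The bi-Lipschitz property of almost isometric maps with bounded Laplacian is due to Honda \cite{Honda}, who proved it by blow-up.

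The proofs in \cite{HS} use the convergence theorem of \cite{AHPT}, stability of gradients and Laplacians under measured Gromov-Hausdorff convergence, the splitting theorem, harmonic points, and a quantitative theory of smoothable points. None of these appears below. What we quote is listed in Section \ref{sec:prel}. It includes some standard structure results whose own proofs use blow-ups. We take a tangent cone only once, in Corollary \ref{cor:density}, and only volumes of balls pass to the limit there.

\subsection{Plan of the paper}
Section \ref{sec:prel} fixes the notation and states the quoted results. Sections \ref{sec:wave}, \ref{sec:asym} and \ref{sec:slope} prove the three parts of Theorem \ref{thm:general}, and Theorem \ref{thm:HS} is deduced at the end of Section \ref{sec:slope}. Section \ref{sec:bilip} proves Theorem \ref{thm:smooth} and depends only on Section \ref{sec:prel}.

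\section{Preliminaries}\label{sec:prel}
We may assume that $K<0$ and that neither $X$ nor $Y$ is a point. We always take $t\in(0,1]$ and write
\[
\Lambda=\Lambda_t:=e^{-2Kt}.
\]
The letter $C$ and the symbol $O(\cdot)$ involve constants depending only on $K$ and $N$. Thus $1\le\Lambda\le1+Ct$. The asymptotic Lipschitz constant is $\Lip_a\psi(y):=\lim_{r\to0^+}\bLip(\psi|_{B_r(y)})$.

\subsection{Sobolev calculus}
We use the first order calculus of \cite{Gigli}. The space $H^{1,2}(U)$ is a Hilbert space, and differentials are \emph{local}: $\di u=\di u'$ a.e. on $\{u=u'\}$. If a bounded sequence in $H^{1,2}(U)$ converges in $L^2(U)$, then the limit lies in $H^{1,2}(U)$ and the convergence is weak in $H^{1,2}(U)$. The tangent module of $X$ has a finite orthonormal frame $V_1,\dots,V_n$ \cite{BS,GP}.

A Lipschitz function $u$ satisfies $|\nabla u|\le\Lip u$ a.e. Since $\meas_X$ is locally doubling, $\Lip u=\Lip(u|_D)$ at the density points of a Borel set $D$.

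The Poincar\'e inequality \cite{Rajala} has the following pointwise form \cite[Th.3.2]{HK}. Given $G\in L^2(U)$, each point of $U$ lies in a ball $B\subset U$ which carries an a.e. finite Borel function $M$, a multiple of a maximal function of $G$, with this property: if $u\in H^{1,2}(U)$ and $|\nabla u|\le G$, then
\begin{equation}\label{eq:haj}
|u(x)-u(x')|\le\dist_X(x,x')\,(M(x)+M(x'))
\end{equation}
for all $x,x'\in B$ outside a null set.

\subsection{Heat kernel}
Let $h_t$ be the heat flow. Facts (F1)--(F4) hold on $X$ as well, with the constants of $X$, for Lipschitz functions with bounded support.
\begin{enumerate}
\item[(F1)] \emph{Bishop-Gromov inequality} \cite[Th.2.3]{Sturm06}. The function $r\mapsto e^{-C_0r}r^{-N}\meas(B_r(y))$ is non-increasing, where $C_0:=\sqrt{(N-1)|K|}$. Also $\meas(B_r(y))$ is continuous in $(y,r)$.
\item[(F2)] \emph{Gaussian bounds} \cite[Th.1.2]{JLZ}. For $s\in(0,2]$,
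\[
C^{-1}e^{-\dist(y,z)^2/(3s)}\le v_s(y)\,p_s(y,z)\le Ce^{-\dist(y,z)^2/(5s)}.
\]
With (F1) this gives $\int\dist(y,\cdot)p_t(y,\cdot)\di\meas\le C\sqrt t$. Hence $|h_t\psi-\psi|\le C\sqrt t\,\bLip\psi$.
\item[(F3)] \emph{Local Sobolev-to-Lipschitz property} \cite{AGS}, \cite[Prop.1.10]{GV}. If $\psi$ is Lipschitz, $g$ is continuous and $|\nabla\psi|\le g$ a.e. on an open set, then $\Lip_a\psi\le g$ everywhere on that set. The space is geodesic, so this bound can be integrated along geodesics.
\item[(F4)] \emph{Bakry-Ledoux and Poincar\'e inequalities} \cite{BL}, \cite{EKS}, \cite[Cor.2.3]{AGS}. For Lipschitz $\psi$, almost everywhere,
\begin{gather}
|\nabla h_t\psi|^2+\frac{2t}N(\Delta h_t\psi)^2\le\Lambda\, h_t|\nabla\psi|^2,\label{eq:BL}\\
\frac{2t}{\Lambda}|\nabla h_t\psi|^2\le h_t(\psi^2)-(h_t\psi)^2\le2t\Lambda\, h_t|\nabla\psi|^2.\label{eq:P}
\end{gather}
The last inequality holds at every point, by continuity. By \eqref{eq:BL} and (F3), $\bLip h_{2t}\psi\le\Lambda\,\bLip\psi$.
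\item[(F5)] \emph{Eigenfunctions} \cite[Appendix]{AHPT}. For every $s>0$,
$\sum_ie^{-\lambda_is}(\|\varphi_i\|_{L^\infty}+\bLip\varphi_i)^2<\infty$.
\item[(F6)] \emph{Finite propagation speed} (\cite{Sturm95} with \cite[Th.3.4]{CS}). If $\psi_1,\psi_2\in L^2(Y)$ are supported in open sets at distance greater than $|s|$, then $\langle\cos(s\sqrt{-\Delta})\psi_1,\psi_2\rangle_{L^2}=0$.
\item[(F7)] \emph{Li-Yau inequality} \cite{GM,Jiang}. For a suitable $C$, the function $s\mapsto e^{Cs}s^{N/2}p_s(y,y)$ is non-decreasing on $(0,2]$.
\end{enumerate}
From (F1), (F2) and the first inequality of \eqref{eq:P}, applied to $p_t(y,\cdot)=h_{t/2}\,p_{t/2}(y,\cdot)$, we get
\begin{equation}\label{eq:kernel}
C^{-1}\le\rho_tv_t\le C,\qquad 0<p_t(y,\cdot)\le C\rho_t(y),\qquad|\nabla p_t(y,\cdot)|\le Ct^{-1/2}\rho_t(y).
\end{equation}

\subsection{Non-collapsed spaces}
Suppose that $\meas=\Haus^N$.
\begin{enumerate}
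\item[(F8)] \cite{DG} The tangent module has dimension $N$, so $\tr g_Y=N$. The density $\theta(y):=\lim_{r\to0^+}\meas(B_r(y))/(\omega_Nr^N)$ equals $1$ a.e.; compactness is not needed for this. Tangent cones are non-collapsed $\RCD(0,N)$ spaces, and the $\Haus^N$-measures of balls converge along the blow-up.
\item[(F9)] \cite[Sec.3]{AHT} For a.e. $y$, $v_s(y)p_s(y,y)\to\omega_N(4\pi)^{-N/2}$ as $s\to0^+$.
\end{enumerate}

\subsection{Directional slope}
Let $f:U\to Y$ be a Sobolev map. By definition $G_f=\esssup\{|\nabla(\zeta\circ f)|;\bLip\zeta\le1\}$. Exchanging two essential suprema gives
\begin{equation}\label{eq:Gf}
G_f=\esssup\{|V|_f\,;\ |V|\le1\}.
\end{equation}

\begin{lemma}\label{lem:local}
For every Lipschitz function $\psi$ on $Y$ and every bounded vector field $V$,
\[
|V(\psi\circ f)|\le(\Lip_a\psi)(f)\,|V|_f\quad\text{a.e. in }U.
\]
For the identity map of $Y$ we have $|V|_{\mathrm{id}}=|V|$.
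\end{lemma}
\begin{proof}
Let $B$ belong to a countable base of $Y$. Extend $\psi|_B$ to $Y$ with the same Lipschitz constant. Locality gives $|V(\psi\circ f)|\le\bLip(\psi|_B)|V|_f$ a.e. on $f^{-1}(B)$. Taking the infimum over $B\ni f(x)$ proves the first claim.

For $f=\mathrm{id}$, the first claim, \eqref{eq:BL} and (F3) give $|V(h_t\psi)|\le(\Lambda h_t|\nabla\psi|^2)^{1/2}|V|_{\mathrm{id}}$. Letting $t\to0^+$, we get $|V(\psi)|\le|\nabla\psi||V|_{\mathrm{id}}$ for all Lipschitz $\psi$. So $|V|\le|V|_{\mathrm{id}}$, and the reverse inequality is clear.
\end{proof}

\section{\texorpdfstring{$0$}{0}-Sobolev maps via the wave equation}\label{sec:wave}
Fix an even function $\beta\in C_c^\infty((-\frac12,\frac12))$ with $\int\beta=1$. Put $\chi(\lambda):=\int\beta(s)\cos(s\lambda)\di s$ and
\[
W_t\psi:=\chi(\sqrt{-t\Delta})\psi=\sum_i\chi(\sqrt{t\lambda_i})\langle\psi,\varphi_i\rangle_{L^2}\varphi_i .
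\]
Then $W_t1=1$. By (F6),
\begin{equation}\label{eq:support}
\psi=0\ \text{on }B_{2\sqrt t}(y)\quad\Longrightarrow\quad W_t\psi=0\ \text{on }B_{\sqrt t}(y).
\end{equation}

\begin{proposition}\label{prop:wave}
Every $0$-Sobolev map $f:U\to Y$ is a Sobolev map.
\end{proposition}
\begin{proof}
Choose $t_0\le1$ and $A$ such that $\int_Ut\,v_t(f)\tr T_t\di\meas_X\le A$ for all $t\le t_0$, and let $t\le t_0$. Since $\chi$ decays rapidly,
\[
\chi(\sqrt\lambda)^2\le C(1+\lambda)^{-N/2-2}\le C\int_0^1s^{N/2+1}e^{-2s\lambda}\di s\qquad(\lambda\ge0).
\]
By (F1), $s^{N/2}v_t\le Cv_{st}$ for $s\le1$. Therefore, for all $y\in Y$ and all numbers $c_i\ge0$,
\begin{equation}\label{eq:subord}
t\,v_t(y)\sum_i\chi(\sqrt{t\lambda_i})^2c_i\le C\int_0^1st\,v_{st}(y)\sum_ie^{-2st\lambda_i}c_i\di s.
\end{equation}
For $c_i=\varphi_i(y)^2$ the right side is at most $Ct$, by \eqref{eq:kernel}. For $y=f(x)$ and $c_i=|\nabla(\varphi_i\circ f)|^2(x)$, call the left side $\Gamma_t(x)^2$. Then $\int_U\Gamma_t^2\di\meas_X\le CA$.

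Let $\psi\in L^2(Y)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
|W_t\psi|^2\le\frac{C\|\psi\|_{L^2}^2}{v_t},\qquad
|\nabla(W_t\psi\circ f)|^2\le\frac{\|\psi\|_{L^2}^2}{t\,v_t(f)}\,\Gamma_t^2 .
\end{equation}
More precisely, these bounds hold first for finite sums of eigenfunctions. As $\inf_Yv_t>0$, they show that the series for $W_t\psi$ converges uniformly and that its composition with $f$ converges in $H^{1,2}(U)$. So they hold for all $\psi$.

Now let $\zeta$ be $1$-Lipschitz, let $y\in Y$, and take $\psi:=(\zeta-\zeta(y))1_{B_{2\sqrt t}(y)}$. On $B_{\sqrt t}(y)$ we have $W_t\psi=W_t\zeta-\zeta(y)$ by \eqref{eq:support}, and $\|\psi\|_{L^2}^2\le Ct\,v_t$ by (F1). Thus \eqref{eq:CS} gives $|W_t\zeta(y)-\zeta(y)|\le C\sqrt t$. By locality it also gives $|\nabla(W_t\zeta\circ f)|\le C\Gamma_t$ a.e. on $f^{-1}(B_{\sqrt t}(y))$. Finitely many such balls cover $Y$, so
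\[
\|W_t\zeta-\zeta\|_{L^\infty}\le C\sqrt t,\qquad|\nabla(W_t\zeta\circ f)|\le C\Gamma_t\quad\text{a.e. in }U.
\]

Choose $t_j\to0^+$, independently of $\zeta$, such that $\Gamma_{t_j}$ converges weakly in $L^2(U)$ to some $\Gamma$. Then $\zeta\circ f\in H^{1,2}(U)$, and it is the weak limit of $W_{t_j}\zeta\circ f$. The set $\{(u,g);|\nabla u|\le Cg\}$ is closed and convex in $H^{1,2}(U)\times L^2(U)$, hence weakly closed. Therefore $|\nabla(\zeta\circ f)|\le C\Gamma$.
\end{proof}

\section{Asymptotic behavior of the pull-back}\label{sec:asym}
In this section we fix
\begin{itemize}
\item a compact $\RCD(K,N)$ space $(Y,\dist,\meas)$, possibly collapsed,
\item a Sobolev map $f:U\to Y$,
\item a bounded vector field $V$ on $U$.
\end{itemize}

\subsection{Fisher information}
The derivative of $x\mapsto p_t(f(x),\cdot)$ along $V$ is
\[
q_x:=\sum_ie^{-\lambda_it}\,V(\varphi_i\circ f)(x)\,\varphi_i .
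\]
Since $|V(\varphi_i\circ f)|\le\bLip\varphi_i\cdot|V|_f$, (F5) shows that this series converges in $C(Y)$ for a.e. $x$. It also shows that the expansion of $h_t\psi$ converges in the Lipschitz norm for each $\psi\in L^2(Y)$. Hence, for a.e. $x$,
\begin{equation}\label{eq:q}
\int_Yq_x\di\meas=0,\qquad\int_Yq_x^2\di\meas=T_t(V,V)(x),\qquad\int_Yq_x\psi\di\meas=V(h_t\psi\circ f)(x).
\end{equation}

\begin{lemma}\label{lem:fisher}
For a.e. $x\in U$,
\begin{equation}\label{eq:fisher}
2t\int_Y\frac{q_x^2}{p_t(f(x),\cdot)}\di\meas\le\Lambda|V|_f^2(x).
\end{equation}
Consequently $S_t(V,V)\le C|V|_f^2$, and $f$ is a $0$-Sobolev map.
\end{lemma}
\begin{proof}
For Lipschitz $\psi$, \eqref{eq:P} and (F3) give $2t(\Lip_ah_t\psi)^2\le\Lambda h_t(\psi^2)$ at every point of $Y$. By Lemma \ref{lem:local} and \eqref{eq:q},
\[
2t\Big(\int_Yq_x\psi\di\meas\Big)^2\le\Lambda|V|_f^2(x)\int_Y\psi^2\,p_t(f(x),\cdot)\di\meas .
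\]
Outside one null set of points $x$, this holds for a countable dense family in $C(Y)$, and so for all $\psi\in C(Y)$. The choice $\psi=q_x/p_t(f(x),\cdot)$ gives \eqref{eq:fisher}.

Since $p_t(y,\cdot)\le C\rho_t(y)$, it follows that $S_t(V,V)\le C|V|_f^2$. Summing over the frame $V_1,\dots,V_n$ and using \eqref{eq:kernel} and \eqref{eq:Gf}, we get $t\,v_t(f)\tr T_t\le CnG_f^2$.
\end{proof}

Together with Proposition \ref{prop:wave}, this proves Theorem \ref{thm:general} (1).

\subsection{Near-equality in the Poincar\'e inequality}
The next lemma is the main estimate. It concerns a single, arbitrary point of $Y$.

\begin{lemma}\label{lem:key}
Let $y\in Y$, and write $p:=p_t(y,\cdot)$ and $\rho:=\rho_t(y)$. Suppose that $q\in C(Y)$, a $1$-Lipschitz function $\zeta$ and a number $\delta\ge0$ satisfy
\[
\int_Yq\di\meas=0,\qquad2t\int_Y\frac{q^2}{p}\di\meas\le\Lambda,\qquad\int_Yq\,h_t\zeta\di\meas\ge1-\delta .
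\]
Then
\[
\Big|\frac{4t}{\rho}\int_Yq^2\di\meas-1\Big|\le C\sqrt{\delta+t}.
\]
\end{lemma}
\begin{proof}
Put $\epsilon:=\sqrt{\delta+t}$. The left side is at most $C$ because $p\le C\rho$, so we may assume $\epsilon\le1$. Let $\mu:=p\meas$, a probability measure, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Define
\[
u:=h_t\zeta-h_{2t}\zeta(y),\qquad w:=\frac{2tq}{p},\qquad k:=\frac p\rho .
\]
Then $\int u\di\mu=0$ and $\int k\di\mu=1$. By \eqref{eq:kernel}, $0<k\le C$ and $|\nabla k|\le Ct^{-1/2}$. Our goal is to show that
\begin{equation}\label{eq:goal}
\int w^2k\di\mu=\frac{4t^2}{\rho}\int q^2\di\meas\quad\text{equals}\quad t+O(t\epsilon).
\end{equation}

The hypotheses and \eqref{eq:BL} say that
\begin{equation}\label{eq:three}
\|w\|^2\le2t\Lambda,\qquad\int wu\di\mu\ge2t(1-\delta),\qquad\Lambda-|\nabla u|^2\ge\frac{2t}N(\Delta u)^2 .
\end{equation}
By \eqref{eq:P} at the point $y$, the symmetric bilinear form
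\[
Q(\psi,\psi'):=2t\Lambda\int\langle\nabla\psi,\nabla\psi'\rangle\di\mu-\int\psi\psi'\di\mu+\int\psi\di\mu\int\psi'\di\mu
\]
is non-negative on Lipschitz functions. In particular $\|u\|^2\le2t\Lambda^2$. Expanding the square and using \eqref{eq:three},
\[
\|w-u\|^2+Q(u,u)+2t\Lambda\int(\Lambda-|\nabla u|^2)\di\mu=\|w\|^2-2\int wu\di\mu+2t\Lambda^2\le Ct\epsilon^2 .
\]
The three terms on the left are non-negative. With the last inequality of \eqref{eq:three}, this yields
\begin{equation}\label{eq:small}
\|w-u\|^2+Q(u,u)\le Ct\epsilon^2,\qquad\int\big||\nabla u|^2-1\big|\di\mu+t\|\Delta u\|^2\le C\epsilon^2 .
\end{equation}

We now test $Q(u,\cdot)$ with $uk$. We have $\|\nabla(uk)\|\le C\|\nabla u\|+Ct^{-1/2}\|u\|\le C$, so $Q(uk,uk)\le Ct$. The Cauchy-Schwarz inequality for $Q$ gives $|Q(u,uk)|\le Ct\epsilon$, that is,
\begin{equation}\label{eq:EL}
\int u^2k\di\mu=2t\Lambda\int\langle\nabla u,\nabla(uk)\rangle\di\mu+O(t\epsilon).
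\end{equation}
Since $p\nabla k=\nabla(p^2)/(2\rho)$, integration by parts with respect to $\meas$ gives
\[
\int u\langle\nabla u,\nabla k\rangle\di\mu=\frac1{2\rho}\int u\langle\nabla u,\nabla(p^2)\rangle\di\meas=-\frac12\int(|\nabla u|^2+u\Delta u)\,k\di\mu .
\]
Therefore, by \eqref{eq:small} and $\|u\|\le C\sqrt t$,
\[
\int\langle\nabla u,\nabla(uk)\rangle\di\mu=\frac12\int(|\nabla u|^2-u\Delta u)\,k\di\mu=\frac12+O(\epsilon).
\]
So \eqref{eq:EL} reads $\int u^2k\di\mu=t+O(t\epsilon)$. Finally $|\int(w^2-u^2)k\di\mu|\le C\|w-u\|\,\|w+u\|\le Ct\epsilon$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{thm:general} (2)]
Put $a:=|V|_f\in L^2(U)$ and $R_t:=|S_t(V,V)-a^2|$. By Lemma \ref{lem:fisher}, $R_t\le Ca^2$. We claim that $R_t\to0$ in $L^1(U)$.

Let $\zeta$ be $1$-Lipschitz. Since $h_{2t}\zeta$ is $\Lambda$-Lipschitz,
\[
b_t:=\Lambda a-V(h_{2t}\zeta\circ f)\ge0 .
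\]
At a.e. $x$ with $a(x)>0$, \eqref{eq:q} and \eqref{eq:fisher} allow us to apply Lemma \ref{lem:key} with $y=f(x)$, $q=q_x/a(x)$ and $\delta=b_t(x)/a(x)$. Where $a=0$ we have $R_t=0$. Hence
\begin{equation}\label{eq:Rt}
R_t\le Ca\sqrt{ab_t+ta^2}\quad\text{a.e. in }U.
\end{equation}
The functions $h_{2t}\zeta\circ f$ are bounded in $H^{1,2}(U)$ and converge uniformly to $\zeta\circ f$. So $b_t\to a-V(\zeta\circ f)$ weakly in $L^2(U)$.

Let $\eta\in(0,1)$, and let $E$ be a Borel set on which $V(\zeta\circ f)\ge(1-\eta)a$. By \eqref{eq:Rt} and the Cauchy-Schwarz inequality,
\[
\limsup_{t\to0^+}\int_ER_t\di\meas_X\le C\sqrt\eta\int_Ea^2\di\meas_X .
\]
The essential supremum in \eqref{eq:dirslope} is realized by a countable family. Thus $U$ is, up to a null set, a countable disjoint union of such sets $E$, each with its own $\zeta$. The bound $R_t\le Ca^2$ lets us sum over them. Letting $\eta\to0^+$ proves the claim.

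Applying the claim to the fields $V_i\pm V_j$, we see that every component $S_t(V_i,V_j)$ converges in $L^1(U)$. So $S_t$ converges in $L^1$ to a symmetric tensor $f^*g_Y$, and the claim gives $f^*g_Y(V,V)=|V|_f^2$ for every bounded $V$. The best bound of a non-negative symmetric tensor is the essential supremum of its quadratic form over $|V|\le1$. By \eqref{eq:Gf} it equals $G_f^2$.
\end{proof}

\section{Local slope and the theorem of Honda-Sire}\label{sec:slope}
\subsection{Local slope}
\begin{proof}[Proof of Theorem \ref{thm:general} (3)]
Let $\{y_j\}_j$ be dense in $Y$, and put $u_j:=\dist(y_j,f)$. Then $|\nabla u_j|\le G_f$ and
\begin{equation}\label{eq:sup}
\dist(f(x),f(x'))=\sup_j|u_j(x)-u_j(x')|.
\end{equation}
By \eqref{eq:haj}, $f$ is Lipschitz on each set $B\cap\{M\le i\}$, $i\in\mathbb N$, after removing a null set. So $f$ is Lipschitz-Lusin.

Let $f|_D$ be $L$-Lipschitz, with $L>0$. The assertion is local, so we may assume that $D$ is bounded. If $\zeta$ is $1$-Lipschitz and $u$ is a Lipschitz extension of $\zeta\circ f|_D$ to $X$, then a.e. on $D$,
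\[
|\nabla(\zeta\circ f)|=|\nabla u|\le\Lip u=\Lip(u|_D)\le\Lip(f|_D).
\]
Thus $G_f\le\Lip(f|_D)$ a.e. on $D$.

For the converse we use the heat flow $h^X_s$ of $X$, and $C'$ denotes constants depending on $X$. Extend $u_j|_D$ to an $L$-Lipschitz function $\tilde u_j$ on $X$ with bounded support. By locality $|\nabla\tilde u_j|^2\le H$, where $H:=\min\{G_f,L\}^2$ on $D$ and $H:=L^2$ elsewhere. By (F2)--(F4), for $s\le1$ and at every point,
\begin{equation}\label{eq:mollify}
|h^X_s\tilde u_j-\tilde u_j|\le C'L\sqrt s,\qquad(\Lip_ah^X_s\tilde u_j)^2\le e^{C's}h^X_sH .
\end{equation}

Let $x\in D$ be a Lebesgue point of $H$. Fix $\eta\in(0,1)$ and put $s:=\eta^2r^2$ for small $r$. For $z\in\overline B_r(x)$, the kernel $p^X_s(z,\cdot)$ is at most $C(X,\eta)/\meas_X(B_r(x))$. Its mass outside $B_{Rr}(x)$ is at most $C'/(R-1)$ for each $R>1$, by (F2). As $H$ is bounded, letting $r\to0^+$ and then $R\to\infty$ gives
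\[
\sup_{\overline B_r(x)}|h^X_sH-H(x)|\to0\qquad(r\to0^+).
\]
Now take $x'\in D$ with $\dist_X(x,x')=r$. Integrate the second inequality of \eqref{eq:mollify} along a geodesic from $x$ to $x'$, and use the first one at both ends. The resulting bound does not depend on $j$, so \eqref{eq:sup} gives
\[
\dist(f(x),f(x'))\le r\big(H(x)^{1/2}+o(1)+2C'L\eta\big).
\]
Since $\eta$ is arbitrary, $\Lip(f|_D)(x)\le H(x)^{1/2}\le G_f(x)$.
\end{proof}

\subsection{Constant normalization}
\begin{proof}[Proof of Theorem \ref{thm:HS}]
By Theorem \ref{thm:general}, it only remains to show that $\sigma_tT_t\to f^*g_Y$ in $L^1$ for a Sobolev map $f$. We have
\[
\sigma_tT_t=\kappa_t(f)\,S_t,\qquad\kappa_t:=(8\pi t)^{N/2}\rho_t .
\]
By (F1), \eqref{eq:kernel} and compactness, the continuous functions $\kappa_t$ are uniformly bounded. By (F7), $e^{Ct}\kappa_t$ decreases pointwise to a limit $\kappa$ as $t\downarrow0$. By (F8) and (F9), $\kappa=1$ a.e. Hence $e^{Ct}\kappa_t\ge1$ a.e., and so everywhere by continuity. Thus $\kappa\ge1$ everywhere. By Theorem \ref{thm:general} (2) and dominated convergence,
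\begin{equation}\label{eq:kappa}
\sigma_tT_t\to\kappa(f)\,f^*g_Y\quad\text{in }L^1 .
\end{equation}

If \eqref{eq:B} holds, then $\kappa(f)=1$ a.e., and we are done.

Suppose that \eqref{eq:A} holds, and let $\epsilon>0$. For small $t$ we have $\sigma_tg_t\le(1+\epsilon)g_Y$. If $\|\psi\|_{L^2}\le1$, then $\di h_t\psi\otimes\di h_t\psi\le g_t$ by the Cauchy-Schwarz inequality. So $\sigma_t(\bLip h_t\psi)^2\le1+\epsilon$ by (F3), and \eqref{eq:q} gives
\[
\sigma_t\Big(\int_Yq_x\psi\di\meas\Big)^2\le(1+\epsilon)|V|_f^2(x).
\]
Taking the supremum over a countable dense set of such $\psi$, we get $\sigma_tT_t\le(1+\epsilon)f^*g_Y$. By \eqref{eq:kappa}, $\kappa(f)f^*g_Y\le f^*g_Y$. Since $\kappa\ge1$, equality holds.
\end{proof}

\begin{remark}\label{rem:example}
Formula \eqref{eq:kappa} holds for every Sobolev map into a non-collapsed $Y$. So the conclusion of Theorem \ref{thm:HS} holds exactly when $G_f=0$ a.e. on $\{\kappa(f)>1\}$. For example, let $Y=[0,\pi]\times\mathbb S^1$ and let $f$ be the inclusion of the circle $\{0\}\times\mathbb S^1$. Then $\kappa(f)=2$ by reflection, and $\sigma_tT_t$ converges to twice the metric of the circle.
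\end{remark}

\section{Characterization of weakly smooth spaces}\label{sec:bilip}
In this section $Y$ is non-collapsed. For $y\in Y$ and $r>0$ put
\[
J(y,r):=\frac1r\fint_{B_r(y)}(r-\dist(y,\cdot))\di\meas=\int_0^1\frac{\meas(B_{sr}(y))}{\meas(B_r(y))}\di s .
\]
By (F1), $e^{-C_0r}/(N+1)\le J(y,r)\le1$.

\subsection{Almost isometric maps}
\begin{proposition}\label{prop:bilip}
Let the components of $F:Y\to\R^l$ be Lipschitz with bounded Laplacian. Let $\epsilon\in(0,\frac12)$, and suppose that
\begin{equation}\label{eq:almost}
(1-\epsilon)g_Y\le F^*g_{\R^l}\le g_Y\quad\text{a.e. in a neighborhood of }o\in Y.
\end{equation}
Then there is $R>0$ such that, for all $x,y\in B_R(o)$ and $r\in(0,4R]$,
\begin{gather}
(N+1)J(y,r)\le1+2N\epsilon,\label{eq:J}\\
(1-C\epsilon^{1/(N+1)})\,\dist(x,y)\le|F(x)-F(y)|\le\dist(x,y).\label{eq:bilip}
\end{gather}
\end{proposition}
\begin{proof}
Choose $R\le1$ such that \eqref{eq:almost} holds on $B_{10R}(o)$ and $4R(C_0+\|\Delta F\|_{L^\infty})\le\epsilon$. By (F3), applied to $\langle F,e\rangle$ for unit vectors $e$, the map $F$ is $1$-Lipschitz on $B_{5R}(o)\supset B_r(y)$. Put $\psi:=\frac12|F-F(y)|^2$. On $B_r(y)$ we have $|\nabla\psi|\le|F-F(y)|$ and, since $\tr g_Y=N$,
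\[
\Delta\psi=\tr F^*g_{\R^l}+\langle F-F(y),\Delta F\rangle\ge N(1-2\epsilon).
\]
Testing against $(r-\dist(y,\cdot))_+$ gives
\[
N(1-2\epsilon)\,rJ(y,r)\le\fint_{B_r(y)}|F-F(y)|\di\meas .
\]
The function $u:=\dist(y,\cdot)-|F-F(y)|$ is non-negative and $2$-Lipschitz on $B_r(y)$. The mean of $\dist(y,\cdot)$ over this ball is $r(1-J(y,r))$. Hence
\[
0\le\frac1r\fint_{B_r(y)}u\di\meas\le1-(N+1)J(y,r)+2N\epsilon .
\]
This proves \eqref{eq:J}. As $(N+1)J(y,r)\ge1-\epsilon$, it also shows that $\fint_{B_r(y)}u\di\meas\le3N\epsilon r$.

For $x\ne y$, take $r=2\dist(x,y)$ and write $u(x)=\alpha r$ with $\alpha\in[0,\frac12]$. Then $u\ge\alpha r/2$ on $B_{\alpha r/4}(x)\subset B_r(y)$. By (F1), this ball has measure at least $C^{-1}\alpha^N\meas(B_r(y))$. So $\alpha^{N+1}\le C\epsilon$. Since $|F(x)-F(y)|=(1-2\alpha)\dist(x,y)$, we obtain \eqref{eq:bilip}.
\end{proof}

\begin{corollary}\label{cor:density}
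If a map as in Proposition \ref{prop:bilip} exists at $o$ for every $\epsilon$, then $\theta(o)=1$.
\end{corollary}
\begin{proof}
Let $(Z,z_0)$ be a tangent cone at $o$. By (F8), for each $\epsilon$ the bound \eqref{eq:J} passes to all balls of $Z$. Hence $J(z,r)\le1/(N+1)$ for all $z\in Z$ and $r>0$. Since $Z$ is $\RCD(0,N)$, the continuous integrand defining $J(z,r)$ is at least $s^N$, and so it equals $s^N$. Thus $\Haus^N(B_r(z))/(\omega_Nr^N)$ does not depend on $r$. Letting $r\to\infty$ shows that it does not depend on $z$ either. By (F8), it equals $\theta(o)$ at $z_0$ and $1$ at almost every $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
We regard $\tilde\Phi_t^l$ as a map into $L^2(Y)$ by means of the basis $\{\varphi_i\}_i$. For fixed $t$, (F5) gives
\begin{equation}\label{eq:tail}
\bLip(\tilde\Phi_t-\tilde\Phi_t^l)\to0,\qquad\|\sigma_tg_t-(\tilde\Phi_t^l)^*g_{\R^l}\|_{L^\infty}\to0\qquad(l\to\infty).
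\end{equation}

\emph{(1) implies (3).} Given $\epsilon$, take $t$ small and then $l$ large. By \eqref{eq:tail}, the map $(1+\epsilon)^{-1/2}\tilde\Phi_t^l$ satisfies \eqref{eq:almost} on $Y$, with $2\epsilon$ in place of $\epsilon$. By \eqref{eq:bilip} and \eqref{eq:tail}, $\tilde\Phi_t$ is locally $(1\pm C\epsilon^{1/(N+1)})$-bi-Lipschitz. It is also injective. Indeed, if all eigenfunctions agree at two points, then so does $h_s\zeta$ for all $s>0$ and all Lipschitz $\zeta$, and hence so does $\zeta$. An injective, locally bi-Lipschitz map on a compact space is bi-Lipschitz.

\emph{(3) implies (4).} This is immediate from the first part of \eqref{eq:tail}.

\emph{(4) implies (1).} Let $F=\tilde\Phi_t^l$ be $(1\pm\epsilon)$-bi-Lipschitz on a ball $B$, and let $V$ be a bounded vector field on $Y$. Considering $\langle F,e\rangle$ for a countable dense set of unit vectors $e$, we get $|\di F(V)|\le(1+\epsilon)|V|$ a.e. on $B$.

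By McShane's extension, every $1$-Lipschitz function $\zeta$ agrees on $B$ with $\Theta\circ F$ for some $(1-\epsilon)^{-1}$-Lipschitz function $\Theta$ on $\R^l$. Mollify $\Theta$, apply the chain rule and pass to the weak limit. This gives $(1-\epsilon)|V(\zeta)|\le|\di F(V)|$ a.e. on $B$. By Lemma \ref{lem:local}, $(1-\epsilon)|V|\le|\di F(V)|$ there. Covering $Y$ by such balls, we obtain
\[
(1-\epsilon)^2g_Y\le F^*g_{\R^l}\le(1+\epsilon)^2g_Y .
\]
Letting $l\to\infty$ in \eqref{eq:tail} gives the same bounds for $\sigma_tg_t$, which proves (1).

\emph{(1) is equivalent to (2).} Assume either condition, and let $o\in Y$ and $\epsilon\in(0,\frac12)$. The function $v_t$ is positive and continuous. So, for small $t$ and then large $l$, a constant multiple of $\tilde\Phi_t^l$ satisfies \eqref{eq:almost} near $o$. By Corollary \ref{cor:density}, $\theta\equiv1$. By (F1), the continuous functions $y\mapsto e^{-C_0r}\meas(B_r(y))/(\omega_Nr^N)$ then increase to $1$ as $r\downarrow0$. By Dini's theorem, $\omega_N^{-1}t^{-N/2}v_t\to1$ uniformly on $Y$. Hence the other condition holds as well. \qed

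\end{document}
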